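\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\X}{\mathsf{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Imm}{Im}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Analytic structure of the joint moments of Hardy's function with applications to moments of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we study the joint moments of Hardy's function $\Z$ and its derivative in every even total degree $2k$. We show that these moments, for all admissible complex exponents, and the discrete moment of $|\zeta'(\rho)|^{2k}$ are given up to a power saving by a single sequence of coefficients which decays superexponentially. It follows that every limit law of $\Z'/\Z$ under the weight $\Z^{2k}$ has the form predicted by the $\sigma$-Painlev\'e III$'$ equation: its density is holomorphic off $\pm\im$, and its characteristic function decays at exactly the predicted exponential rate. For the weight $|\Z|^{2s}$ with any real $s>0$, every limit law has a smooth density. As an application, Hughes' joint moment conjecture in degree $2k$ implies the conjecture of Hughes, Keating and O'Connell. An analogue in degree $-2$ identifies Gonek's negative discrete moment with an integral on the critical line. The coefficients are not evaluated, and the conjectures themselves are not proved here.
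\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Random matrix theory supplies precise predictions for mean values of the Riemann zeta function, beginning with the work of Keating and Snaith \cite{KS}. Once derivatives are included, the predicted constants are governed by Painlev\'e equations. For the zeta function itself only a handful of these constants have been confirmed. One may still ask whether the analytic properties that the Painlev\'e equation imposes on them are visible in arithmetic. In this paper we prove that several of them are, in every even degree.\bigskip

Let $\Z(t)=\e^{\im\vartheta(t)}\zeta(\frac12+\im t)$ be Hardy's function, with $\vartheta$ the Riemann--Siegel theta function. Write $L:=\log T$ and
\begin{equation*}
I_T(s,h):=\frac1T\int_T^{2T}|\Z(t)|^{2s-2h}|\Z'(t)|^{2h}\,\d t,\qquad -\tfrac12<\re h<s+\tfrac12 .
\end{equation*}
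Hughes' conjecture \cite{Hu} for real $h$, in the probabilistic form due to Assiotis, Keating and Warren \cite{AKW}, reads
\begin{equation}\label{conj}
I_T(s,h)\sim a_sF(s,h)L^{s^2+2h},\qquad F(s,h)=g_s2^{-2h}\,\mathbb E|\X(s)|^{2h},\qquad g_s:=\frac{G^2(1+s)}{G(1+2s)} .
\end{equation}
Here $a_s$ is the usual arithmetic factor, $G$ is the Barnes function, and $\X(s)$ is a symmetric random variable attached to the Hua--Pickrell measure. This is \cite[Conjecture 1.2]{BW}, with the factor $g_s$, which is omitted from the display there, restored. Bothner and Wei \cite[Corollary 1.5, Theorem 1.10, Proposition 6.3]{BW} proved that $\X(s)$ has a smooth density $\rho^{(s)}$ and that
\begin{equation}\label{painleve}
\mathbb E\,\e^{\im\tau\X(s)}=\exp\left[\int_0^{2\tau}v(z;s)\frac{\d z}z\right]=\exp\Big[-\tau+2s\sqrt{2\tau}+\mathcal O(\log\tau)\Big],\qquad\tau\to+\infty,
\end{equation}
where $v(z;s)$ solves the $\sigma$-Painlev\'e III$'$ equation. The arithmetic counterpart of $\X(s)$ is
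\begin{equation*}
X(t):=\frac2L\frac{\Z'(t)}{\Z(t)} .
\end{equation*}
We denote by $\mu_{s,T}$ its law when $t\in[T,2T]$ is drawn with density proportional to $|\Z(t)|^{2s}$.

\textbf{The Riemann hypothesis (RH) is assumed throughout}, except in Proposition \ref{tail}, which concerns random matrices only.

\subsection{A brief history of \eqref{conj}}
For $s\in\{1,2\}$ and integer $h$, the asymptotic \eqref{conj} is known from work of Hardy and Littlewood, Ingham and Conrey; see \cite{Co,Ti}. Conrey and Ghosh \cite{CG} obtained the case $(s,h)=(1,\frac12)$ on RH. For $s=0$ the variable $X$ is asymptotically Cauchy distributed. This is an instance of a general property of Herglotz functions \cite{AW}, and Najnudel and Nikeghbali \cite{NN} proved it under a hypothesis weaker than RH. For other $s$ the known results concern the order of magnitude. On RH, Harper \cite{Ha} sharpened a method of Soundararajan \cite{So} to give $I_T(s,0)\ll L^{s^2}$, and Curran and Heycock \cite{CH} gave sharp bounds for $0\le h\le s$. Najnudel and Wei \cite{NW} studied joint moments to the right of the critical line.

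Hughes, Keating and O'Connell \cite{HKO} made a companion conjecture for sums over the zeros $\rho=\frac12+\im\gamma$,
\begin{equation}\label{hko}
\frac1T\sum_{T<\gamma\le2T}|\zeta'(\rho)|^{2k}\sim\frac{a_kg_{k+1}}{2\pi}L^{(k+1)^2}.
\end{equation}
On RH, the case $k=1$ is a theorem of Gonek \cite{Go}, and Kirila \cite{Ki} proved upper bounds of this order.

\subsection{$I_T(k,h)$ in terms of one sequence, for integer $k$ and general $h$}
Put
\begin{equation*}
E(t):=\Z(t)+\frac{2\im}L\Z'(t),\qquad E^*(t):=\Z(t)-\frac{2\im}L\Z'(t),\qquad w(t):=\frac{E(t)}{E^*(t)}=\frac{1+\im X(t)}{1-\im X(t)} .
\end{equation*}
For real $t$ we have $w=\e^{2\im\varphi}$, where $\varphi=\arctan X\in\mathbb R/\pi\mathbb Z$ is the Pr\"ufer angle of $\Z$. For $k\in\mathbb Z_{\ge1}$ and $n\in\mathbb Z$ define
\begin{equation*}
m_n(T):=\frac1T\int_T^{2T}|E(t)|^{2k}w(t)^n\,\d t,\qquad B_n(k,h):=\frac1\pi\int_{-\pi/2}^{\pi/2}|\cos\varphi|^{2k-2h}|\sin\varphi|^{2h}\cos(2n\varphi)\,\d\varphi .
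\end{equation*}
The numbers $B_n(k,h)$ are finite sums of Beta integrals and do not involve $\zeta$.

\begin{theo}\label{main}
Let $k\in\mathbb Z_{\ge1}$. There is $c=c(k)>0$ such that, uniformly in $n\in\mathbb Z$,
\begin{equation}\label{decay}
m_n(T)\ll L^{k^2}(1+|n|)^{-c|n|}+T^{-1/6}.
\end{equation}
For every $h\in\mathbb C$ with $-\frac12<\re h<k+\frac12$ there is $\eta=\eta(k,h)>0$ such that
\begin{equation}\label{series}
I_T(k,h)=\Big(\frac L2\Big)^{2h}\sum_{|n|\le L}B_n(k,h)\,m_n(T)+\mathcal O_h(T^{-\eta}).
\end{equation}
Moreover,
\begin{equation}\label{discrete}
\frac1T\sum_{T<\gamma\le2T}|\zeta'(\rho)|^{2k}=\frac1\pi\Big(\frac L2\Big)^{2k+1}\sum_{|n|\le L}(-1)^nm_n(T)+\mathcal O\big(T^{-1/25}\big).
\end{equation}
\end{theo}

\subsubsection{Comparison with previous results}
Theorem \ref{main} is an arithmetic analogue of \cite[Theorem 1.1]{BW}, in which a single function encodes $F(s,h)$ for all $h$. Unlike the bounds of \cite{CH,Ki}, it consists of asymptotic identities. They cover the ranges $\re h<0$ and $\re h>k$, where the integrand is singular. They also hold for $k\ge3$, where no asymptotic formula for any of the moments involved is known.

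The theorem falls short of \eqref{conj}, because we do not evaluate $m_n(T)$. For $|n|\le k$ these coefficients are ordinary moments of degree $2k$ in $\Z$ and $\Z'$. For $|n|>k$ they contain a denominator, and we only prove the bound \eqref{decay}.

\subsection{The limit laws and the Painlev\'e asymptotics}
By a \emph{limit law} we mean a weak limit of $\mu_{s,T}$ along a sequence $T\to\infty$. Conjecturally the only one is the law of $\X(s)$.

\begin{theo}\label{laws}
\textnormal{(i)} For every real $s>0$ the family $\mu_{s,T}$ is tight as $T\to\infty$, and every limit law has a $C^\infty$ density.

\textnormal{(ii)} Let $s=k\in\mathbb Z_{\ge1}$ and let $\mu$ be a limit law. Its density extends holomorphically to $\mathbb C\setminus\{\pm\im\}$, and
\begin{equation*}
\int_{\mathbb R}\e^{\im\tau x}\,\d\mu(x)=\e^{-\tau}\Phi(\tau),\qquad\tau\ge0,
\end{equation*}
where $\Phi$ is entire of order at most $1/(1+c)<1$. Furthermore,
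\begin{equation}\label{rate}
\limsup_{\tau\to+\infty}\frac1\tau\log\left|\int_{\mathbb R}\e^{\im\tau x}\,\d\mu(x)\right|=-1 .
\end{equation}
\end{theo}

Part (i) carries the smoothness assertion of \cite[Theorem 1.10]{BW} over to the zeta function. Equation \eqref{rate} confirms the leading term of \eqref{painleve} for every positive integer. The second term of \eqref{painleve} predicts that $\Phi$ has order $\frac12$, which we do not prove.

\subsection{Pr\"ufer angle approach}
When $k$ is an integer, $|E|^{2k}w^n=(EE^*)^kw^n$ continues holomorphically to the lower half-plane, where $|w|\le1$. Moving the line of integration down by $\delta$ costs a factor $T^{k\delta}$. On the new line, $w$ is very small outside an exceptional set. The main work is to show that the share of the $2k$-th moment carried by this set is so small that it outweighs the cost.

Contour shifts involving $\Z'/\Z$ go back to Conrey and Ghosh \cite{CG}, and $E^*$ is essentially the function used by Levinson \cite{Le}. Bounded holomorphic functions built from $\zeta$ were recently applied to gaps between zeros by Bondarenko and Heap \cite{BH}.

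\subsubsection{A twisted moment bound}
The following estimate is proved by the method of \cite{Ha}, see also \cite{Ki}. We need it uniformly in $J$, so we give the proof.

\begin{prop}\label{twist}
Let $s>0$. There is $C=C(s)$ such that the following holds for all large $T$. If $J\in\mathbb Z_{\ge1}$, $2\le y\le T^{1/(8J)}$ and $P(t)=\sum_{p\le y}b_pp^{-1/2-\im t}$ with $|b_p|\le\log p/\log y$, then
\begin{equation*}
\int_T^{2T}|\zeta(\tfrac12+\im t)|^{2s}|P(t)|^{2J}\,\d t\le(CJ)^J\,TL^{s^2}.
\end{equation*}
\end{prop}

\subsubsection{Large deviations off the critical line}
For $s>0$ let $K:=\lceil s\rceil$ and set
\begin{equation*}
\beta:=\frac1{80K},\qquad J_1:=\Big\lfloor\frac L{\log L}\Big\rfloor,\qquad\delta_J:=\frac{J\log J}{4KL},\qquad\mathcal B_J:=\Big\{u\in[T,2T]:\ |1+\im X(u-\im\delta_J)|>J^{-\beta/2}\Big\}.
\end{equation*}

\begin{prop}\label{ld}
There are $J_0$ and $C$, depending only on $s$, such that for large $T$, all integers $J_0\le J\le J_1$ and all real $|v|\le T/4$,
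\begin{equation*}
\int_{\mathcal B_J}\big|\zeta\big(\tfrac12+\im(u+v)\big)\big|^{2s}\,\d u\le C^JJ^{-J/2}\,TL^{s^2}.
\end{equation*}
\end{prop}

\subsection{Applications to the moments of $\zeta'(\rho)$}
The analyticity in Theorem \ref{laws} makes \eqref{conj} rigid.

\begin{theo}\label{rigid}
Let $k\in\mathbb Z_{\ge1}$. The following statements are equivalent, and each of them implies \eqref{hko}.
\begin{enumerate}
\item[(a)] The asymptotic \eqref{conj} holds for $s=k$ and all $h\in(-\frac12,k+\frac12)$.
\item[(b)] It holds for $s=k$ and all $h$ in a subset of $(-\frac12,k+\frac12)$ that has a limit point in this interval.
\item[(c)] For every $n$, $L^{-k^2}\re m_n(T)\to a_kg_k\,\mathbb E\big[(1+\im\X(k))^{k+n}(1-\im\X(k))^{k-n}\big]$.
\item[(d)] For all $x$ in some non-empty open subinterval of $(0,\infty)$,
\begin{equation*}
\frac1{TL^{k^2}}\int_T^{2T}\mathbf 1_{|X(t)|>x}\,\Z(t)^{2k}\,\d t\longrightarrow a_kg_k\,\mathbb P\big(|\X(k)|>x\big).
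\end{equation*}
\end{enumerate}
\end{theo}

Formula \eqref{discrete} has a counterpart at $k=-1$, in which only one term survives.

\begin{theo}\label{negative}
Suppose also that the zeros of $\zeta$ are simple. For large $U$, the interval $[U,U+1]$ contains a $T$ such that
\begin{equation*}
\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|^2}=\frac1\pi\int_{10}^T\frac{\vartheta'(t)}{|\zeta'(\frac12+\im t)|^2}\,\d t+\mathcal O_\epsilon(T^\epsilon).
\end{equation*}
Consequently Gonek's conjecture $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2}\sim3T/\pi^3$, cf.\ \cite{MN}, is equivalent to
\begin{equation*}
\int_{10}^T\frac{\d t}{|\zeta'(\frac12+\im t)|^2}\sim\frac6{\pi^2}\frac T{\log T}.
\end{equation*}
\end{theo}

The identity behind Theorem \ref{negative} is a form of the Parseval formula in de Branges spaces \cite{dB}. We prove it directly.

\subsection{A question of Assiotis, Bedert, Gunes and Soor}
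To identify the constant in \eqref{hko} we need the tail of $\X(k)$.

\begin{prop}\label{tail}
For $k\in\mathbb Z_{\ge1}$,
\begin{equation*}
\lim_{|x|\to\infty}x^{2k+2}\rho^{(k)}(x)=\frac{4^k}\pi\frac{g_{k+1}}{g_k}.
\end{equation*}
\end{prop}

In particular $F(k,h)\to+\infty$ as $h\uparrow k+\frac12$. This was conjectured in \cite[Remark 2.8]{ABGS}, and is recorded in \cite{BW} as open for $k\ge5$.

\vspace{.4cm}
\textbf{Notation.} Implied constants, and constants called $C$, may depend on $s$ or $k$ and on an arbitrarily small $\epsilon>0$. The value of $C$ may change between occurrences. The parameter $T$ is large, $p$ denotes a prime, and zeros are counted with multiplicity.

\section{Preliminary results}

We first list the results that we quote. RH implies the Lindel\"of bounds $\zeta^{(j)}(\sigma+\im t)\ll_j|t|^\epsilon$ for $\sigma\ge\frac12$ and $\Z^{(j)}(t)\ll_j|t|^\epsilon$, for real $t$ with $|t|\ge2$. For every $s>0$, by \cite{Ha,HS,CH},
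\begin{equation}\label{moments}
\int_T^{2T}|\zeta(\tfrac12+\im t)|^{2s}\,\d t\asymp TL^{s^2},\qquad\int_T^{2T}|\zeta'(\tfrac12+\im t)|^{2s}\,\d t\ll TL^{s^2+2s}.
\end{equation}
For $2\le x\le T^2$ and $t\in[T,2T]$, Soundararajan's inequality in the form \cite[Proposition 1]{Ha} states that
\begin{equation}\label{sound}
\log|\zeta(\tfrac12+\im t)|\le\re\Bigg(\sum_{p\le x}\frac{\log(x/p)}{p^{1/2+1/\log x+\im t}\log x}+\sum_{p\le\min\{\sqrt x,L\}}\frac1{2p^{1+2\im t}}\Bigg)+\frac L{\log x}+\mathcal O(1).
\end{equation}
For $4\le x\le u^2$ and $\sigma\ge\sigma_1:=\frac12+1/\log x$, Selberg's formula \cite[\S14.21]{Ti} reads
\begin{equation}\label{selberg}
\frac{\zeta'}\zeta(\sigma+\im u)=-\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma+\im u}}+\mathcal O\Bigg(x^{\frac12-\sigma}\bigg|\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma_1+\im u}}\bigg|+x^{\frac12-\sigma}\log u\Bigg),
\end{equation}
with weights $0\le\Lambda_x(n)\le\Lambda(n)$. The mean value theorem for Dirichlet polynomials gives
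\begin{equation}\label{mvt}
\int_T^{2T}\bigg|\sum_{n\le T}\frac{r(n)}{n^{1/2+\im t}}\bigg|^2\d t\ll T\sum_{n\le T}\frac{|r(n)|^2}n,\qquad\int_T^{2T}\bigg|\sum_{p\le x}\frac{b_p}{p^{1/2+\im t}}\bigg|^{2M}\d t\ll TM!\bigg(\sum_{p\le x}\frac{|b_p|^2}p\bigg)^M,
\end{equation}
the second bound for $x^M\le T$. Finally, for real $t\in[T,2T]$, by \cite[Theorems 9.2 and 9.6(A)]{Ti},
\begin{equation}\label{partial}
X(t)=\frac2L\sum_{|\gamma-t|\le1}\frac1{t-\gamma}+\mathcal O(1),\qquad\text{and the sum has }\mathcal O(L)\text{ terms.}
\end{equation}

The functions $\vartheta$ and $\Z$ are holomorphic for $\re t>0$. Let $t=u-\im y$ with $u$ large and $0\le y\le1$, and put $z=\frac12+\im t=\frac12+y+\im u$. Stirling's formula gives
\begin{equation}\label{stirling}
\vartheta'(t)=\tfrac12\log u+\mathcal O(1),\qquad|\e^{\im\vartheta(t)}|\asymp u^{y/2},\qquad\Z'(t)=\im\e^{\im\vartheta(t)}\big(\vartheta'(t)\zeta(z)+\zeta'(z)\big).
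\end{equation}
Hence for $u\in[T,2T]$,
\begin{equation}\label{Eshift}
|E(t)E^*(t)|\ll T^y\Big(|\zeta(z)|^2+L^{-2}|\zeta'(z)|^2\Big),\qquad1+\im X(t)=-\frac2L\frac{\zeta'}\zeta(z)+\mathcal O\Big(\frac1L\Big).
\end{equation}

\begin{lem}\label{herglotz}
Put $D_y(u)^2:=\sum_\gamma((u-\gamma)^2+y^2)^{-1}$ and $D:=D_0$. For large $u$ and $0\le y\le1$ we have $D_y(u)^2\gg\log u$, and for $y>0$
\begin{equation}\label{imag}
\Imm\frac{\Z'}\Z(u-\im y)=y\big(D_y(u)^2+\mathcal O(u^{-2})\big)>0 .
\end{equation}
For real $t\in[T,2T]$ with $\Z(t)\ne0$, and $l\ge1$,
\begin{equation}\label{derivs}
-X'(t)\asymp\frac{D(t)^2}L\gg1+X(t)^2,\qquad X^{(l)}(t)\ll_l\frac{D(t)^{l+1}}L .
\end{equation}
In the rectangle $T\le u\le2T$, $0\le y\le1$, the function $w(u-\im y)$ has no poles and $|w|\le\min\{1,|1+\im X|\}$.
\end{lem}

\begin{proof}
We have $\xi(\frac12+\im t)=-\frac12\pi^{-1/4}(t^2+\frac14)\big(\Gamma(\frac14+\frac{\im t}2)\Gamma(\frac14-\frac{\im t}2)\big)^{1/2}\Z(t)$. The Hadamard product and Stirling's formula therefore give
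\begin{equation*}
\frac{\Z'}\Z(t)=\sum_\gamma\frac1{t-\gamma}+r(t),
\end{equation*}
with $\pm\gamma$ summed together. Here $r$ is holomorphic, real on the real axis, and $r^{(l)}(t)\ll_l|t|^{-2}$ for $l\ge1$. By the Riemann--von Mangoldt formula there are $\gg\log u$ ordinates within a bounded distance of $u$. This gives $D_y(u)^2\gg\log u$ and then \eqref{imag}. Differentiation gives $-X'\asymp D^2/L$ and, since $\sum|t-\gamma|^{-l-1}\le D^{l+1}$, the bound for $X^{(l)}$. The Cauchy--Schwarz inequality in \eqref{partial} gives $X^2\ll1+D^2/L\ll D^2/L$.

Finally, $\Imm X\ge0$ implies $|1-\im X|\ge\max\{1,|1+\im X|\}$. So the meromorphic function $w$ is bounded as stated, and has no poles in the rectangle.
\end{proof}

\begin{lem}\label{poisson}
Let $k\in\mathbb Z_{\ge1}$, $1/L\le\delta\le\frac14$, $u\in[T,2T]$ and $z=\frac12+\delta+\im u$. Then
\begin{equation*}
|\zeta(z)|^{2k}+\Big|\frac{\zeta'(z)}L\Big|^{2k}\ll\int_{-T/4}^{T/4}\big|\zeta\big(\tfrac12+\im(u+v)\big)\big|^{2k}\frac{\delta\,\d v}{\delta^2+v^2}+T^{-2}.
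\end{equation*}
\end{lem}

\begin{proof}
By the Lindel\"of bound, $f(\omega):=\big(\frac{\omega-1}\omega\zeta(\omega)\big)^{2k}(1+\omega-z)^{-2}$ is bounded and holomorphic in $\re\omega\ge\frac12$. At $\omega=\frac12+\im(u+v)$ we have $|f(\omega)|\ll|\zeta(\omega)|^{2k}/(1+v^2)$. If $|\omega-z|\le\delta/2$, then $|f(\omega)|\asymp|\zeta(\omega)|^{2k}$, and the Poisson kernel at $\omega$ is $\ll\delta/(\delta^2+v^2)$. Poisson's formula thus bounds $|\zeta(\omega)|^{2k}$ on this disc by the right-hand side, the range $|v|>T/4$ contributing $\mathcal O(T^{-2})$. Cauchy's estimate, with $\delta L\ge1$, gives the bound for $\zeta'(z)$.
\end{proof}

For $k\in\mathbb Z_{\ge1}$ let $\nu_T$ be the image of the measure $T^{-1}|E(t)|^{2k}\,\d t$ on $[T,2T]$ under $t\mapsto\varphi(t)\in\mathbb R/\pi\mathbb Z$. Since $|\Z|=|E||\cos\varphi|$ and $2|\Z'|/L=|E||\sin\varphi|$,
\begin{equation}\label{nu}
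m_n(T)=\int\e^{2\im n\varphi}\,\d\nu_T,\qquad I_T(k,h)=\Big(\frac L2\Big)^{2h}\int|\cos\varphi|^{2k-2h}|\sin\varphi|^{2h}\,\d\nu_T .
\end{equation}

\begin{lem}\label{crude}
For every arc $\mathcal A\subset\mathbb R/\pi\mathbb Z$ we have $\nu_T(\mathcal A)\ll T^\epsilon|\mathcal A|$.
\end{lem}

\begin{proof}
Between consecutive zeros of $\Z$ the angle $\varphi$ is injective, and $|\varphi'|=|X'|/(1+X^2)\gg1$ by \eqref{derivs}. So the preimage of $\mathcal A$ meets each of the $\mathcal O(TL)$ gaps in measure $\mathcal O(|\mathcal A|)$. On $[T,2T]$ we have $|E|^{2k}\ll T^\epsilon$.
\end{proof}

\section{Large $J$-estimates for prime sums and for $X(t)$}

\subsection{The decomposition into scales}
We begin the proof of Proposition \ref{twist}. Let $\kappa=\kappa(s)>0$ be small; it is fixed below. Put $\alpha_j:=\e^{j-1}(\log L)^{-2}$, and let $R$ be the largest $j$ with $\alpha_j\le\kappa$. Let $x_0:=1$ and $x_j:=T^{\alpha_j}$. For $1\le i\le j\le R$ define
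\begin{equation*}
G_{ij}(t):=\sum_{x_{i-1}<p\le x_i}\frac{\log(x_j/p)}{p^{1/2+1/\log x_j+\im t}\log x_j}+\mathbf 1_{i=1}\sum_{p\le L}\frac1{2p^{1+2\im t}} .
\end{equation*}
The coefficient of $p^{-1/2-\im t}$ here lies in $[0,1]$. By \eqref{sound},
\begin{equation}\label{upper}
|\zeta(\tfrac12+\im t)|^{2s}\ll\e^{2s/\alpha_j}\prod_{i\le j}\big|\e^{sG_{ij}(t)}\big|^2,\qquad1\le j\le R .
\end{equation}

Call $t\in[T,2T]$ \emph{good at $i$} if $|G_{il}(t)|\le\alpha_i^{-3/4}$ for all $i\le l\le R$. For $0\le j<R$ let $S_j$ be the set of $t$ that are good at $1,\dots,j$ but not at $j+1$. Let $S_R$ be the set of $t$ that are good at every $i$.

Write $\exp_N(z):=\sum_{n\le N}z^n/n!$ and $N_i:=\lceil\e^2(1+s)\alpha_i^{-3/4}\rceil$. If $|z|\le N/\e^2$, then $|\e^z-\exp_N(z)|\le\e^{-N}\le\e^{-N/2}|\e^z|$. The product $\prod_i(1-\e^{-N_i/2})^{-1}$ is bounded. So on $S_j$, $j\ge1$, we may replace $\e^{sG_{ij}}$ by $\exp_{N_i}(sG_{ij})$ in \eqref{upper}.

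For $1\le j<R$ put $M:=\lfloor1/(10\alpha_{j+1})\rfloor$. On $S_j$ we have $1\le\sum_{l=j+1}^R\big|\alpha_{j+1}^{3/4}G_{j+1,l}\big|^{2M}$, and hence
\begin{equation}\label{Sj}
\int_{S_j}|\zeta(\tfrac12+\im t)|^{2s}|P|^{2J}\,\d t\ll\e^{2s/\alpha_j}\alpha_{j+1}^{3M/2}\sum_{l=j+1}^R\int_T^{2T}|Q_l|^2\,\d t,\qquad Q_l:=P^JG_{j+1,l}^M\prod_{i\le j}\exp_{N_i}(sG_{ij}).
\end{equation}
For $j=R$ the same holds with $M=0$ and a single term on the right.

\subsection{The mean square}
Write $Q_l(t)=\sum r(n)n^{-1/2-\im t}$. Its length is at most $T^{1/8+1/10+\sum_iN_i\alpha_i}$. Since $\sum_iN_i\alpha_i\ll\kappa^{1/4}$, this is at most $T$ once $\kappa$ is small.

If $A$ is a Dirichlet series with non-negative coefficients, then $A^J$ is dominated coefficientwise by $J!J^{-J/2}\exp(\sqrt JA)$. Therefore $|r(n)|$ is at most the $n$-th coefficient of
\begin{equation*}
J^{J/2}M^{M/2}\prod_p\exp\Big(\frac{c_p}{p^z}+\frac{s\mathbf 1_{p\le L}}{2p^{2z}}\Big),\qquad c_p:=s\mathbf 1_{p\le x_j}+\sqrt J\,\frac{\log p}{\log y}\mathbf 1_{p\le y}+\sqrt M\,\mathbf 1_{x_j<p\le x_{j+1}},
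\end{equation*}
where $0^0=1$. Put $u_p:=c_p/\sqrt p$ and $v_p:=s\mathbf 1_{p\le L}/(2p)$. Parseval's formula gives
\begin{equation*}
\sum_n\frac{|r(n)|^2}n\le J^JM^M\prod_p\frac1{2\pi}\int_0^{2\pi}\e^{2u_p\cos\theta+2v_p\cos2\theta}\,\d\theta\le J^JM^M\prod_p\exp\big(u_p^2+u_p^2v_p+2v_p^2\big).
\end{equation*}
To see the last inequality, consider the measure $\e^{2u\cos\theta}\,\d\theta/2\pi$. Its mass is the Bessel function $I_0(2u)\le\e^{u^2}$. After normalisation it gives $\cos2\theta$ the mean $I_2(2u)/I_0(2u)\le u^2/2$. Now apply Hoeffding's lemma $\mathbb E\,\e^{\lambda Y}\le\exp(\lambda\,\mathbb EY+\lambda^2/2)$, valid for $|Y|\le1$, with $\lambda=2v$.

Mertens' estimates give
\begin{equation*}
\sum_pu_p^2\le s^2\log L+\mathcal O(J+M),\qquad\sum_p\big(u_p^2v_p+v_p^2\big)\ll J+M .
\end{equation*}
By \eqref{mvt} we conclude that
\begin{equation}\label{Ql}
\int_T^{2T}|Q_l|^2\,\d t\ll(CJ)^J(CM)^M\,TL^{s^2},
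\end{equation}
with $C$ independent of $\kappa$.

\subsection{Assembling the estimates}
\begin{proof}[Proof of Proposition \ref{twist}]
For $1\le j<R$ we have $M\alpha_{j+1}^{3/2}\le\sqrt\kappa$ and $M\ge1/(60\alpha_j)$. Fix $\kappa$ so small that, in addition, $C\sqrt\kappa\le\e^{-60(2s+1)}$. By \eqref{Sj} and \eqref{Ql}, the contribution of $S_j$ is
\begin{equation*}
\ll(R-j)\,\e^{-1/\alpha_j}(CJ)^J\,TL^{s^2}.
\end{equation*}
Since $1/\alpha_j\ge\e^{R-j}$, the sum over $j$ is $\ll(CJ)^JTL^{s^2}$. The set $S_R$ contributes the same amount, because $\alpha_R\ge\kappa/\e$.

It remains to treat $S_0$. The squares of primes contribute $\mathcal O(\log\log L)$ to $G_{1l}$. So on $S_0$ the first sum in some $G_{1l}$ exceeds $\frac12(\log L)^{3/2}$ in modulus. Apply \eqref{mvt} with $M=\lfloor(\log L)^2/10\rfloor$ and use $\sum_{p\le x_1}1/p\le\log L$. This gives $|S_0|\ll RT(2/5)^M$, which is smaller than $T$ times any fixed negative power of $L$. By H\"older's inequality,
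\begin{equation*}
\int_{S_0}|\zeta(\tfrac12+\im t)|^{2s}|P|^{2J}\,\d t\le|S_0|^{1/4}\bigg(\int_T^{2T}|\zeta(\tfrac12+\im t)|^{8s}\,\d t\bigg)^{1/4}\bigg(\int_T^{2T}|P|^{4J}\,\d t\bigg)^{1/2}.
\end{equation*}
By \eqref{moments} and \eqref{mvt}, the right-hand side is $\ll(CJ)^JT$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ld}]
Let $y:=T^{1/(10J)}$, $x:=\sqrt y$ and $\sigma:=\frac12+\delta_J$. Then $x\ge L^{1/20}$ and $x^{1/2-\sigma}=J^{-\beta}$, and $\sigma\ge\sigma_1$ once $\log J_0\ge80K$. The higher prime powers contribute $\mathcal O(\log x)=\mathcal O(L/J)$ to the sums in \eqref{selberg}. Hence \eqref{selberg} and \eqref{Eshift} give
\begin{equation*}
1+\im X(u-\im\delta_J)\ll J^{-\beta}+\frac{1+|P_1(u)|+|P_2(u)|}J ,
\end{equation*}
where $P_1,P_2$ are prime sums of the type in Proposition \ref{twist}. If $J_0$ is large, it follows that $\max_i|P_i(u)|>J^{3/4}$ on $\mathcal B_J$. The integral to be estimated is therefore at most
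\begin{equation*}
J^{-3J/2}\sum_{i=1,2}\int_{T+v}^{2T+v}|\zeta(\tfrac12+\im t)|^{2s}|P_i(t-v)|^{2J}\,\d t .
\end{equation*}
The shift by $v$ does not change the moduli of the coefficients of $P_i$. The range of integration lies in $[T/2,4T]$, and $y\le(T/2)^{1/(8J)}$. Proposition \ref{twist}, applied on three dyadic intervals, completes the proof.
\end{proof}

\section{Large $n$-estimates for $m_n(T)$ and the proof of Theorem \ref{main}}

In this section $s=K=k\in\mathbb Z_{\ge1}$.

\subsection{The contour shift}
\begin{proof}[Proof of \eqref{decay}]
As $m_{-n}=\overline{m_n}$, we may assume $n\ge0$. Let $1/L\le\delta\le1/(4k)$. By Lemma \ref{herglotz} we may apply Cauchy's theorem to $(EE^*)^kw^n$ on the rectangle $T\le\re t\le2T$, $-\delta\le\Imm t\le0$, and $|w|\le1$ there. By \eqref{Eshift} and the Lindel\"of bound, the vertical sides contribute $\mathcal O(T^{1/4+\epsilon})$, uniformly in $n$. On the lower side we use \eqref{Eshift} and Lemma \ref{poisson}. This yields
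\begin{equation}\label{shifted}
m_n(T)\ll T^{k\delta}\sup_{|v|\le T/4}\frac1T\int_T^{2T}\big|\zeta\big(\tfrac12+\im(u+v)\big)\big|^{2k}|w(u-\im\delta)|^n\,\d u+T^{-1/2}.
\end{equation}
Taking $\delta=1/L$ and using \eqref{moments} gives $m_n(T)\ll L^{k^2}$. This proves \eqref{decay} for bounded $n$.

Now let $n$ be large, and choose $J:=\min\{\lfloor\beta n\rfloor,J_1\}$ and $\delta:=\delta_J$. Then $1/L\le\delta\le1/(4k)$ and $T^{k\delta}=J^{J/4}$. Outside $\mathcal B_J$, Lemma \ref{herglotz} gives $|w(u-\im\delta)|^n\le J^{-\beta n/2}\le J^{-J/2}$. On $\mathcal B_J$ we use $|w|\le1$ and Proposition \ref{ld}. Thus \eqref{shifted} becomes
\begin{equation*}
m_n(T)\ll L^{k^2}J^{J/4}C^JJ^{-J/2}+T^{-1/2}\ll L^{k^2}J^{-J/5}+T^{-1/2}.
\end{equation*}
If $J=\lfloor\beta n\rfloor$, then $J^{-J/5}\ll(1+n)^{-\beta n/6}$. If $J=J_1$, then $J^{-J/5}=T^{-1/5+o(1)}$. So \eqref{decay} holds with $c=\beta/6$.
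\end{proof}

\subsection{The distribution of the angle}
Define the trigonometric polynomial
\begin{equation*}
p_T(\varphi):=\frac1\pi\sum_{|n|\le L}m_n(T)\e^{-2\im n\varphi}.
\end{equation*}
By \eqref{decay}, both $p_T$ and $p_T'$ are $\mathcal O(L^{k^2})$, and $m_n(T)\ll T^{-1/6}$ for $|n|>L$.

\begin{lem}\label{disc}
Uniformly over arcs $\mathcal A\subset\mathbb R/\pi\mathbb Z$, we have $\nu_T(\mathcal A)=\int_{\mathcal A}p_T(\varphi)\,\d\varphi+\mathcal O(T^{-1/6}L)$.
\end{lem}

\begin{proof}
Let $H:=\lfloor T\rfloor$. Selberg's polynomials \cite[Chapter 1]{Mo} are trigonometric polynomials $S^-\le\mathbf 1_{\mathcal A}\le S^+$ of degree at most $H$ whose Fourier coefficients differ from those of $\mathbf 1_{\mathcal A}$ by at most $1/(H+1)$. In $\int S^\pm\,\d\nu_T=\sum_n\widehat{S^\pm}(n)m_n(T)$, the terms $|n|\le L$ give $\int_{\mathcal A}p_T+\mathcal O(L^{k^2+1}/T)$. The others give $\ll T^{-1/6}\sum_{1\le n\le H}1/n$.
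\end{proof}

\begin{proof}[Proof of \eqref{series}]
Let $g(\varphi):=|\cos\varphi|^{2k-2h}|\sin\varphi|^{2h}$ and $b:=\min\{1,\,1+2\re h,\,1+2k-2\re h\}>0$. By Lemma \ref{crude}, the points within $T^{-1/12}$ of $0$ or $\pi/2$ contribute $\mathcal O_h(T^{\epsilon-b/12})$ to both $\int g\,\d\nu_T$ and $\int gp_T\,\d\varphi$. On the two remaining arcs, the supremum and total variation of $g$ are $\mathcal O_h(T^{1/12})$. There, integration by parts and Lemma \ref{disc} show that the two integrals differ by $\mathcal O_h(T^{-1/12}L)$. Since $g$ is even, $\int gp_T\,\d\varphi=\sum_{|n|\le L}B_n(k,h)m_n(T)$. With \eqref{nu} this gives \eqref{series} for $\eta=b/13$.
\end{proof}

\subsection{Extracting the sum over zeros}
\begin{proof}[Proof of \eqref{discrete}]
Let $x:=T^{1/12}$, and let $\mathcal A$ be the arc $|\tan\varphi|>x$. It is centred at $\pi/2$ and has length $2/x+\mathcal O(x^{-3})$. By Lemma \ref{disc},
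\begin{equation}\label{arc1}
\nu_T(\mathcal A)=\frac2x\,p_T(\pi/2)+\mathcal O(T^\epsilon x^{-2}).
\end{equation}

We compute $\nu_T(\mathcal A)$ a second time. By \eqref{partial}, if $|X(t)|>x$ then $t$ lies in $U_\gamma:=[\gamma-C/x,\gamma+C/x]$ for some $\gamma$. Call $\gamma$ \emph{isolated} if it is simple and no other ordinate lies within $x^{-1/2}$ of it.

If $\gamma$ is not isolated, then $\Z'$ vanishes somewhere within $x^{-1/2}$ of $\gamma$, by Rolle's theorem. As $\Z',\Z''\ll T^\epsilon$, both $\Z$ and $\Z'$ are $\mathcal O(T^\epsilon x^{-1/2})$ on $U_\gamma$. Such zeros contribute $\mathcal O(T^\epsilon x^{-2})$ to $\nu_T(\mathcal A)$, and $\mathcal O(T^{1+\epsilon}x^{-1})$ to $\sum\Z'(\gamma)^{2k}$.

If $\gamma$ is isolated, then $U_\gamma$ meets no other $U_{\gamma'}$, and on it
\begin{equation*}
X(t)=\frac2{L(t-\gamma)}+\mathcal O(x^{1/2}),\qquad|E(t)|^{2k}=\Big(\frac{2\Z'(\gamma)}L\Big)^{2k}+\mathcal O(T^\epsilon x^{-1}).
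\end{equation*}
So the set $|X|>x$ has measure $\frac4{Lx}(1+\mathcal O(x^{-1/2}))$ in $U_\gamma$. The $\mathcal O(L)$ zeros within distance $1$ of $T$ or $2T$ are negligible. Since $|\Z'(\gamma)|=|\zeta'(\rho)|$, we obtain
\begin{equation*}
\nu_T(\mathcal A)=\frac2x\Big(\frac2L\Big)^{2k+1}\frac1T\sum_{T<\gamma\le2T}|\zeta'(\rho)|^{2k}+\mathcal O(T^\epsilon x^{-3/2}).
\end{equation*}
Comparison with \eqref{arc1} gives \eqref{discrete}, with error $\mathcal O(T^{-1/24+\epsilon})$. This completes the proof of Theorem \ref{main}.
\end{proof}

We record a consequence for later use. By \eqref{decay} and a diagonal argument, every sequence $T\to\infty$ has a subsequence along which $L^{-k^2}m_n(T)\to\mathsf m_n$ for all $n$. Then
\begin{equation}\label{limit}
\mathsf m_n\ll(1+|n|)^{-c|n|},\qquad L^{-k^2}p_T(\varphi)\to\mathsf p(\varphi):=\frac1\pi\sum_{n\in\mathbb Z}\mathsf m_n\e^{-2\im n\varphi}\quad\text{uniformly},
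\end{equation}
and $L^{-k^2}\nu_T\to\mathsf p(\varphi)\,\d\varphi$ weakly. We call such a function $\mathsf p$ a \emph{limit profile}. It is real analytic.

\section{Proof of Theorem \ref{laws}}

\begin{proof}[Proof of part \textnormal{(i)}]
Since $|\Z'(t)|\le|\zeta'(\frac12+\im t)|$, the bounds \eqref{moments} give $\int|x|^{2s}\,\d\mu_{s,T}\ll1$. Hence the family is tight.

Put $\lambda(t):=L^2/D(t)^2$. We claim that for every fixed $A>0$,
\begin{equation}\label{lambda}
\int_T^{2T}|\Z(t)|^{2s}(1+\lambda(t))^A\,\d t\ll_ATL^{s^2}.
\end{equation}
Enlarge $J_0$ so that $J_0^{-\beta/2}\le\frac12$. If $J_0\le J\le J_1$ and $t\notin\mathcal B_J$, then $\Imm X(t-\im\delta_J)\ge\frac12$. On the other hand, \eqref{imag} gives $\Imm X(t-\im\delta_J)\le3\delta_JD(t)^2/L$. So $\lambda(t)\le6L\delta_J\le2J^2$. By Proposition \ref{ld}, the set where $\lambda>2J^2$ therefore has $|\Z|^{2s}\,\d t$-measure at most $C^JJ^{-J/2}TL^{s^2}$. Moreover $\lambda\ll L$ everywhere by Lemma \ref{herglotz}, so this set is empty for $J=J_1$. Summing over $J$ proves \eqref{lambda}.

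Away from the zeros of $\Z$, let $\partial:=(X')^{-1}\,\d/\d t$ and
\begin{equation*}
r:=\frac L{X'},\qquad q_l:=\frac{X^{(l)}}{(X')^l},\quad l\ge2 .
\end{equation*}
By \eqref{derivs}, $r\ll\lambda$ and $q_l\ll_l\lambda^{(l-1)/2}$. Direct calculation gives
\begin{equation*}
\partial X=1,\qquad\partial r=-rq_2,\qquad\partial q_l=q_{l+1}-lq_lq_2,\qquad\partial|\Z|^{2s}=sXr|\Z|^{2s}.
\end{equation*}
Define $W_0:=|\Z|^{2s}$ and $W_{j+1}:=-(W_j/X')'=q_2W_j-\partial W_j$. By induction, $W_j$ is $|\Z|^{2s}$ times a polynomial in $X,r,q_2,\dots,q_{j+1}$ that depends only on $j$ and $s$.

Let $g\in C_c^\infty(-\ell,\ell)$. Then $g(X(t))$ vanishes near the zeros of $\Z$, and $j$ integrations by parts give
\begin{equation*}
\int_T^{2T}|\Z|^{2s}g^{(j)}(X)\,\d t=\int_T^{2T}W_j\,g(X)\,\d t+\mathcal O_{g,j}(T^\epsilon).
\end{equation*}
The boundary terms were estimated using $|X'|\gg1$, $\lambda\ll L$ and the Lindel\"of bound. By \eqref{lambda} and \eqref{moments}, every limit law $\mu$ satisfies $|\int g^{(j)}\,\d\mu|\ll_{j,\ell}\|g\|_\infty$. Thus all distributional derivatives of $\mu$ are locally finite measures, and $\mu$ has a $C^\infty$ density.
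\end{proof}

\begin{proof}[Proof of part \textnormal{(ii)}]
Pass to a subsequence along which \eqref{limit} holds. We have $\Z^{2k}=|E|^{2k}\cos^{2k}\varphi$, and with $x=\tan\varphi$,
\begin{equation*}
\cos^{2k}\varphi\,\d\varphi=\frac{\d x}{(1+x^2)^{k+1}},\qquad\e^{-2\im\varphi}=\frac{1-\im x}{1+\im x}.
\end{equation*}
The constant $\mathsf c:=\int\mathsf p(\varphi)\cos^{2k}\varphi\,\d\varphi$ is positive by \eqref{moments}. So $\mu$ has the density
\begin{equation*}
\varrho(x)=\frac1{\pi\mathsf c\,(1+x^2)^{k+1}}\sum_{n\in\mathbb Z}\mathsf m_n\Big(\frac{1-\im x}{1+\im x}\Big)^n .
\end{equation*}
By \eqref{limit}, this is holomorphic on $\mathbb C\setminus\{\pm\im\}$ and is $\mathcal O(|x|^{-2k-2})$ at infinity. For $\tau\ge0$ we close the contour in the upper half-plane and obtain
\begin{equation*}
\int_{\mathbb R}\e^{\im\tau x}\varrho(x)\,\d x=\e^{-\tau}\Phi(\tau),\qquad\Phi(\tau):=\oint_{|x-\im|=\varepsilon}\e^{\tau(1+\im x)}\varrho(x)\,\d x,\qquad0<\varepsilon\le1 .
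\end{equation*}
The function $\Phi$ is entire and independent of $\varepsilon$. On the circle,
\begin{equation*}
\varrho(x)\ll\varepsilon^{-k-1}\sum_{n\ge0}(1+n)^{-cn}(3/\varepsilon)^n\ll\exp\big(C\varepsilon^{-1/c}\big).
\end{equation*}
For $|\tau|\ge1$ the choice $\varepsilon=|\tau|^{-c/(1+c)}$ gives $\Phi(\tau)\ll\exp(C|\tau|^{1/(1+c)})$. This proves the assertion on the order, and the upper bound in \eqref{rate}.

Since $\Phi$ has order less than one, the series $\sum_{j\ge0}\Phi^{(j)}(0)z^{-j-1}$ converges for all $z\ne0$, and it equals $\int_0^\infty\e^{-z\tau}\Phi(\tau)\,\d\tau$ for $\re z>0$. If $\Phi$ decayed exponentially on the positive axis, this integral would be holomorphic at $z=0$. The series would then vanish identically, contradicting $\Phi(0)=1$. Hence \eqref{rate} holds.
\end{proof}

\section{Proofs of Theorems \ref{rigid} and \ref{negative}}

\begin{proof}[Proof of Theorem \ref{rigid}]
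With $x=\tan\varphi$, put $\mathsf q(\varphi):=a_kg_k(1+x^2)^{k+1}\rho^{(k)}(x)$. This function is even. It is real analytic on $(-\frac\pi2,\frac\pi2)$, because the characteristic function \eqref{painleve} decays exponentially. By Proposition \ref{tail} it is continuous on $\mathbb R/\pi\mathbb Z$, with
\begin{equation}\label{qvalue}
\mathsf q(\pi/2)=4^ka_kg_{k+1}/\pi .
\end{equation}
We show that each of (a)--(d) is equivalent to the statement
\begin{center}
(e)\quad the even part of every limit profile $\mathsf p$ equals $\mathsf q$.
\end{center}

Along a subsequence with profile $\mathsf p$, Theorem \ref{main} and \eqref{limit} show that $4^hL^{-k^2-2h}I_T(k,h)$, $L^{-k^2}\re m_n(T)$ and the quantity in (d) converge respectively to
\begin{equation*}
\int|\cos\varphi|^{2k-2h}|\sin\varphi|^{2h}\,\mathsf p\,\d\varphi,\qquad\int\cos(2n\varphi)\,\mathsf p\,\d\varphi,\qquad\int_{|\tan\varphi|>x}\cos^{2k}\varphi\;\mathsf p\,\d\varphi .
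\end{equation*}
These depend only on the even part of $\mathsf p$. The limits asserted in (a)--(d) are the same integrals with $\mathsf q$ in place of $\mathsf p$. Since every sequence has a subsequence with a profile, (e) implies (a)--(d).

Conversely, (a) implies (b). Under (b), the first integral agrees for $\mathsf p$ and $\mathsf q$ on the whole strip $-\frac12<\re h<k+\frac12$, as both are holomorphic there. Uniqueness of the Mellin transform in the variable $\tan\varphi$ then gives (e). Under (c), statement (e) follows from uniqueness of Fourier coefficients. Under (d), differentiation in $x$ shows that $\mathsf q$ and the even part of $\mathsf p$ agree on an interval, and analytic continuation gives (e).

Finally, (e) and \eqref{limit} give $L^{-k^2}p_T(\pi/2)\to\mathsf q(\pi/2)$. Inserting \eqref{qvalue} into \eqref{discrete} gives \eqref{hko}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
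By \cite[Theorem 14.16]{Ti}, the interval $[U,U+1]$ contains a $T$ with $1/\zeta(\sigma+\im T)\ll T^\epsilon$ uniformly for $\frac12\le\sigma\le2$. Fix a large $t_0$ that is not an ordinate, and consider
\begin{equation*}
f(t):=\frac1{\Z(t)\big(\Z'(t)+\im\vartheta'(t)\Z(t)\big)}\qquad\text{on}\quad t_0\le\re t\le T,\quad-1\le\Imm t\le0 .
\end{equation*}
By \eqref{imag} and \eqref{stirling}, $\Imm(\Z'/\Z+\im\vartheta')\gg\log\re t$ there, so $f\ll|\Z|^{-2}$. The only poles are the ordinates $\gamma$, with residues $\Z'(\gamma)^{-2}=|\zeta'(\rho)|^{-2}$. For real $t$, \eqref{stirling} gives $|\zeta'(\frac12+\im t)|^2=\Z'^2+\vartheta'^2\Z^2$, and so
\begin{equation*}
\Imm f(t)=-\frac{\vartheta'(t)}{|\zeta'(\frac12+\im t)|^2}.
\end{equation*}

Integrate $f$ from $t_0$ to $T$, passing below each pole on a small semicircle. As the radii tend to zero, the imaginary part of the integral tends to
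\begin{equation*}
\pi\sum_{t_0<\gamma\le T}\frac1{|\zeta'(\rho)|^2}-\int_{t_0}^T\frac{\vartheta'(t)}{|\zeta'(\frac12+\im t)|^2}\,\d t .
\end{equation*}
By Cauchy's theorem the path may be replaced by the other three sides of the rectangle. The left side gives $\mathcal O(1)$, and the right side gives $\mathcal O(T^\epsilon)$. On the lower side $|\Z(u-\im)|^2\gg u$, which gives $\mathcal O(\log T)$. The range $10\le t\le t_0$ contributes $\mathcal O(1)$, because $\vartheta'>0$ there and the zeros are simple. This proves the identity.

The sum and the integral in the identity are both increasing in $T$. So one of them is asymptotic to a multiple of $T$ if and only if the other is. The stated equivalence follows by partial summation, since $\vartheta'(t)\sim\frac12\log t$.
\end{proof}

\appendix
\section{The tail of $\X(k)$}

\begin{proof}[Proof of Proposition \ref{tail}]
Let $V(\theta)$ be the real-valued characteristic polynomial of a Haar distributed matrix in $\mathbb U(N)$ with eigenangles $\theta_j$, normalised as in \cite{BW}. Put
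\begin{equation*}
X_N(\theta):=\frac2N\frac{V'(\theta)}{V(\theta)}=\frac1N\sum_{j=1}^N\cot\frac{\theta-\theta_j}2 .
\end{equation*}
Weight Haar measure by $V(0)^{2k}/\mathbb EV(0)^{2k}$. Then the variables $\cot(\theta_j/2)$ follow the Hua--Pickrell law, and $X_N(0)$ converges in distribution to $\X(k)$; see \cite[Sections 2 and 6]{BW}.

By Winn's formula, \cite{Wi} and \cite[Proposition 2.7]{BW}, the characteristic function of $X_N(0)$ at $\tau\ge0$ is a constant multiple of
\begin{equation*}
\e^{-\tau}\int_{\mathbb R_+^N}\prod_{i<j}(y_i-y_j)^2\prod_{j=1}^N\Big(y_j+\frac{2\tau}N\Big)^ky_j^k\,\e^{-y_j}\,\d y_j .
\end{equation*}
It therefore has the form $f_N(\tau)=\e^{-\tau}\Phi_N(\tau)$, where $\Phi_N$ is a polynomial with non-negative coefficients. The $\Phi_N$ converge on $(0,\infty)$, and $|\Phi_N(z)|\le\Phi_N(|z|)$. By Vitali's theorem they converge locally uniformly on $\mathbb C$ to an entire function $\Phi_\infty$. By \eqref{painleve}, $|\Phi_\infty(z)|\le\Phi_\infty(|z|)\ll\e^{C\sqrt{|z|}}$.

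Put $f_\infty(\tau):=\e^{-\tau}\Phi_\infty(\tau)$, and let $\rho_N$ be the density of $X_N(0)$, with $\rho_\infty=\rho^{(k)}$. For $N\le\infty$ all derivatives of $f_N$ decay exponentially. Fourier inversion and integration by parts give
\begin{equation}\label{expansion}
\rho_N(x)=\frac1\pi\sum_{j=0}^k\frac{(-1)^{j+1}f_N^{(2j+1)}(0)}{x^{2j+2}}+\mathcal O_N\big(|x|^{-2k-3}\big),\qquad|x|\to\infty .
\end{equation}

For finite $N$, rotation invariance and a change of variables give
\begin{equation*}
x^{2k+2}\rho_N(x)=\frac1{2\pi\,\mathbb EV(0)^{2k}}\;\mathbb E\sum_{\theta:\,X_N(\theta)=x}\Big(\frac{2V'(\theta)}N\Big)^{2k}\frac{x^2}{|X_N'(\theta)|},
\end{equation*}
with expectations taken under Haar measure. By the Cauchy--Schwarz inequality, $|X_N'|\ge\frac12(1+X_N^2)$, so the summands are bounded. As $|x|\to\infty$, the $N$ solutions $\theta$ tend to the eigenangles and $x^2/|X_N'(\theta)|\to2/N$. Hence
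\begin{equation}\label{finite}
\lim_{|x|\to\infty}x^{2k+2}\rho_N(x)=\Big(\frac2N\Big)^{2k+1}\frac{\mathbb E\sum_jV'(\theta_j)^{2k}}{2\pi\,\mathbb EV(0)^{2k}} .
\end{equation}

Comparing with \eqref{expansion}, we find that $f_N^{(2j+1)}(0)=0$ for $j<k$, and that \eqref{finite} equals $(-1)^{k+1}f_N^{(2k+1)}(0)/\pi$. By \cite{KS} and \cite{HKO},
\begin{equation*}
\mathbb EV(0)^{2k}\sim g_kN^{k^2},\qquad\mathbb E\sum_jV'(\theta_j)^{2k}\sim g_{k+1}N^{(k+1)^2}.
\end{equation*}
So \eqref{finite} tends to $4^kg_{k+1}/(\pi g_k)$ as $N\to\infty$. The derivatives of $f_N$ at $0$ converge to those of $f_\infty$, and \eqref{expansion} with $N=\infty$ completes the proof.
\end{proof}

\end{document}
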